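# Speed of supersonic fronts of tunneling in molecular magnets: bounds and exact laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of combined tunneling–burning fronts in molecular magnets, so far known from numerical solutions, is studied analytically without assuming a stationary or laminar front. In the one-dimensional model without heat conduction, an explicit lower bound proportional to the crystal radius shows that fronts are supersonic in sufficiently thick crystals. For strong tunneling this bound holds however narrow the resonance is. In the left half of the dipolar window it is matched by an upper bound of the same order. If tunneling ignites burning promptly, the speed is given by a closed formula in the whole window. For the three-dimensional model, an explicit speed limit is derived that includes heat conduction and turbulence and holds while the bulk stays cold. At later times the leading part of the front accelerates without bound, as the cube of the distance traveled.

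## I. Introduction

A crystal of a molecular magnet polarized against the applied field stores Zeeman energy. At low temperatures this energy can be released in a front of magnetic deflagration, as observed in Mn₁₂ Ac [1,2]. Ordinary deflagration is carried by heat conduction and is much slower than sound [3].

A strong transverse field opens a faster channel. The dipolar field of the reversed spins can bring spins ahead of the front onto a tunneling resonance. Garanin and Chudnovsky found such fronts at zero temperature [4], and Garanin calculated their speed in the laminar regime, which is confined to a small bias [5]. Heat release was added in Ref. [6].

Garanin and Shoyeb [7] solved the combined one-dimensional (1d) problem numerically for Mn₁₂ Ac. They found fast fronts in the dipolar window

$$B_k-B_z^{(k_D)}<B_z<B_k+B_z^{(D)},\tag{1}$$

where $B_k$ is the resonance field, $B_z^{(k_D)}=72.9$ mT and $B_z^{(D)}=52.6$ mT. The speed exceeded that of sound and appeared to diverge at the right end of the window. Later three-dimensional (3d) computations gave turbulent fronts that are slower but still reach sonic speeds [8,9]. Near the right end the required samples became too long to compute. Instabilities of magnetic burning fronts have also been analyzed [10,11]. To my knowledge, neither a formula nor a proven bound is available for the speed of the combined front.

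One aim of this work is to obtain both in the 1d model. The difficulty is that the relaxation rate is not monotonic in the field. A spin swept quickly through a narrow resonance hardly tunnels, so a stronger dipolar field need not produce more burning. It is shown below that a definite fraction of the spins must nevertheless tunnel, whatever the motion of the front.

Another aim is to find results that hold in 3d for an arbitrarily irregular front. There are two: a speed limit, and an exact law of motion at large distances.

Section II puts the equations in reduced form. Section III derives the guaranteed amount of tunneling. Lower and upper bounds on the speed follow in Secs. IV and V and are combined in Sec. VI. Section VII treats long crystals, and Sec. VIII discusses the scope of the results and open problems.

## II. Equations of deflagration in reduced form

Consider an infinitely long, thermally insulated crystal with cross-section area $\pi R^2$ and easy axis $z$ along its length. Lengths are measured in units of $R$, and $u=v/R$ is the reduced speed. Let $\psi=1-n$ be the burned fraction, $n$ being the metastable population. Let $\mathcal E$ be the thermal energy per molecule in units of the energy released by one spin. The equations of Refs. [7,8] read

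$$\partial_t\psi=(1-\psi)\Gamma(h,\mathcal E),\qquad \partial_t\mathcal E=\frac{\kappa}{R^2}\nabla^2\mathcal E+\partial_t\psi ,\tag{2}$$

with a constant thermal diffusivity $\kappa$. The total and external fields enter through

$$h=\frac{B_{{\rm tot},z}-B_k}{2\Delta B},\qquad \varepsilon=\frac{B_k+B_z^{(D)}-B_z}{2\Delta B},\qquad \Delta B=125.5\ {\rm mT}.\tag{3}$$

The resonance is at $h=0$. The left and right ends of the window (1) are at $\varepsilon=1/2$ and $\varepsilon=0$.

Substituting $\sigma_z=2\psi-1$ into the dipolar field of a cylinder used in Ref. [7] gives the 1d model,

$$h=F-q\psi-\varepsilon,\qquad F=K*\psi,\qquad K(z)=\frac1{2(1+z^2)^{3/2}}.\tag{4}$$

The asterisk denotes convolution, $\int K\,dz=1$, and $q=B_z^{(k_D)}/\Delta B=0.581$. I also use $p=1-q$ and

$$Q(z)=\int_z^\infty K(y)\,dy=\frac12\left(1-\frac z{\sqrt{1+z^2}}\right).\tag{5}$$

For $z>0$ the function $Q$ is decreasing, convex, and smaller than $1/(4z^2)$.

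The 3d model is Eq. (8) of Ref. [8], with the microscopic cutoff $r_0$ retained:

$$h=\hat L\psi-\varepsilon,\qquad \hat L\psi(\mathbf r)=p\psi(\mathbf r)+\int_{|\mathbf r-\mathbf r'|>r_0}\phi(\mathbf r-\mathbf r')\,[\psi(\mathbf r')-\psi(\mathbf r)]\,d\mathbf r'.\tag{6}$$

Here $\phi=(3z^2-r^2)/(4\pi r^5)$ and the integral is over the crystal. Equation (4) has the same form with $K$ in place of $\phi$. In both models there is a constant $\Lambda$ such that $\hat Lf\le\Lambda\sup f$ for all $f\ge0$. One can take $\Lambda=1$ in 1d and $\Lambda=p+2\sup_{\mathbf r}\int|\phi|\,d\mathbf r'$, of order $\ln(1/r_0)$, in 3d.

Initially $\mathcal E=\psi$, with $\psi=1$ for $z<-d$ and $\psi=0$ for $z>0$.

Heat conduction is measured by $\kappa/(\Gamma R^2)$. This is $10^{-4}$ for $\kappa=10^{-5}$ m²/s, $\Gamma=10^7$ s⁻¹ and $R=0.1$ mm. I therefore set $\kappa=0$, so that $\mathcal E=\psi$, except in Sec. V B.

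## III. The relaxation rate and ignition by tunneling

The rate $\Gamma(h,\mathcal E)$ is assumed positive, with bounded first and second derivatives. It is characterized by the bounds

$$\Gamma_T(\mathcal E)\le\Gamma(h,\mathcal E)\le\Gamma_+ ,\tag{7}$$

where the thermal background $\Gamma_T$ is smooth and positive for $\mathcal E>0$. The standard example combines the Lorentzian of Ref. [5] with the Arrhenius law for a Debye heat capacity:

$$\Gamma=\Gamma_T(\mathcal E)+\frac{\Gamma_{\rm res}}{1+h^2/w^2},\qquad \Gamma_T=\Gamma_f\,e^{-W_f(\mathcal E^{-1/4}-1)}.\tag{8}$$

Here $\Gamma_f$ is the thermal rate at the flame temperature $T_f$, and $W_f=U/(k_BT_f)$ is the reduced barrier. For $\kappa=0$ one has $\Gamma_+=\Gamma_f+\Gamma_{\rm res}$.

This section and the next concern the 1d model. Choose a level $0<\psi_s<1$ and call a point *ignited* if $\psi\ge\psi_s$. Choose also a detuning $b>0$. The initial profile is taken to be nonincreasing and ignited for $z\le0$, with $h\le-b$ for $z>0$. An example is $\psi=\psi_s$ on $-d<z\le0$, with $\psi_s/2+Q(d)\le\varepsilon-b$.

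The goal is to find a threshold $\theta$ such that, at all points and times,

$$F\ge\theta\quad\Longrightarrow\quad\psi\ge\psi_s .\tag{9}$$

Either of the following two mechanisms is sufficient.

### A. Passage through the resonance

The field cannot rise arbitrarily fast, because $\partial_th\le K*\partial_t\psi\le\Gamma_+$. Let $\Gamma_{\min}(h)$ be the minimum of $\Gamma(h,\psi)$ over $\psi\le\psi_s$. At an unignited point whose field has risen from $-b$ or below to above $b$,

$$-\ln(1-\psi)=\int\Gamma\,dt\ \ge\ \int\Gamma_{\min}(h)\frac{\partial_th}{\Gamma_+}\,dt\ \ge\ \frac1{\Gamma_+}\int_{-b}^b\Gamma_{\min}\,dh .$$

An unignited point with $F\ge\varepsilon+b+q\psi_s$ would have $h>b$. Hence Eq. (9) holds if

$$-\ln(1-\psi_s)\le\frac1{\Gamma_+}\int_{-b}^b\Gamma_{\min}\,dh,\qquad \theta=\varepsilon+b+q\psi_s .\tag{10}$$

No assumption on the line shape is needed. For Eq. (8) the integral is at least $2w\Gamma_{\rm res}\arctan(b/w)$. This makes quantitative the Landau–Zener mechanism suggested in Ref. [8].

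### B. Locking to the resonance

The level $\psi_s$ in Eq. (10) vanishes with the width $w$. For strong tunneling one can do much better, because tunneling lowers the local field and holds it just below the resonance. This produces the flat part of the field profiles seen in Refs. [5,7].

Assume that for $\psi\le\psi_s$ the rate is nondecreasing in $h$ on $h\le0$, with $\Gamma(0,\psi)\ge\Gamma_{\rm res}$ and $\Gamma(-b,\psi)\le\Gamma_b$. Suppose that, for some length $l$,

$$\left[1-(1+l^2)^{-3/2}\right]\left(\varepsilon-p\psi_s-\frac{l^2}{16}\right)>q\psi_s+b,\tag{11}$$

$$\Gamma_+[1-\varepsilon-Q(l)]+\Gamma_bQ(l)<q(1-\psi_s)\Gamma_{\rm res}.\tag{12}$$

Then *no unignited point ever reaches $h=0$*. Consequently Eq. (9) holds with

$$\theta=\varepsilon+q\psi_s .\tag{13}$$

To prove this, suppose otherwise, and let $t_1$ be the infimum of the times at which an unignited point has $h\ge0$. The argument has three steps.

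**Ordering.** For $t\le t_1$, let $M(t)\ge0$ be the supremum of the positive part of $\psi(z')-\psi(z)$ over pairs $z<z'$ with $z$ unignited. For such a pair, reflection about the midpoint $m=(z+z')/2$ gives

$$F(z')-F(z)=\int_{-\infty}^m[K(z-y)-K(z'-y)]\,[\psi(2m-y)-\psi(y)]\,dy .$$

The first bracket is nonnegative and its integral is at most 1. If $y$ is unignited, the second bracket is at most $M$ by definition. If $y$ is ignited, the same is true because $\psi(2m-y)\le\psi(z)+M<\psi_s+M$. Thus $F(z')-F(z)\le M$.

Whenever $D=\psi(z')-\psi(z)$ is positive, it follows that $h(z')\le h(z)+M$. Since $h(z)\le0$, monotonicity of the rate gives $\partial_tD\le2cM$, where $c$ is a Lipschitz constant of $(1-\psi)\Gamma$. A point unignited now was unignited at all earlier times, and initially $D\le0$. Therefore $M(t)\le2c\int_0^tM\,dt'$, which forces $M=0$. The unignited points thus form a half-line on which $\psi$ is nonincreasing.

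**Extent of the resonant region.** Suppose an unignited point $z_0$ has $h=0$ at a time $t\le t_1$. Write $\psi_0=\psi(z_0)$, so that $F(z_0)=\varepsilon+q\psi_0$. Split $\psi$ into $\min(\psi,\psi_0)$ and a remainder.

The first part is nonincreasing, so its contribution to $F$ is nonincreasing and at most $\psi_0$. The remainder lies behind $z_0$ and contributes at least $\varepsilon-p\psi_0$ to $F(z_0)$. Distances $y>2/l$ account for at most $Q(2/l)\le l^2/16$ of this contribution. For $0\le y\le2/l$ one has $1+(y+l)^2\ge(1+l^2)(1+y^2)$, that is,

$$K(y+l)\le(1+l^2)^{-3/2}K(y).$$

For all $z\ge z_0+l$, the difference $F(z_0)-F(z)$ is therefore at least the left side of Eq. (11). There $h(z)\le F(z)-\varepsilon<-b$, and so $\Gamma\le\Gamma_b$.

**Rate of change of the field.** By the ordering and $q>1/2$,

$$\int_{-\infty}^{z_0+l}K(z_0-z)\psi(z)\,dz\ge\varepsilon+[q-Q(l)]\psi_0\ge\varepsilon .$$

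Using $\Gamma\le\Gamma_+$ behind $z_0+l$ and $\Gamma\le\Gamma_b$ beyond it, one finds that $\partial_tF(z_0)$ is at most the left side of Eq. (12). The local term $q\,\partial_t\psi(z_0)$ is at least the right side. Hence $\partial_th(z_0)<0$.

Inequalities (11) and (12) are strict and do not involve $z_0$. The same estimates thus give $\partial_th\le-\eta$ at all unignited points with $-\eta\le h\le0$, for some $\eta>0$. Since $\partial_th$ is Lipschitz in time, uniformly in $z$, no unignited point reaches $h=0$ at $t_1$ or within a fixed time after it. This contradicts the definition of $t_1$ and completes the proof.

For the rate (8), both conditions can be met whenever

$$(1/2-\varepsilon)\,\Gamma_+<q\,\Gamma_{\rm res}\tag{14}$$

and the line is narrow enough. One first takes $l$ small, then $\psi_s$ and $b$, and finally $w$. The level $\psi_s$ then stays fixed as $w\to0$. Because $q>1/2$ in Mn₁₂ Ac, Eq. (14) holds in the entire window once $\Gamma_{\rm res}>6.2\,\Gamma_f$.

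## IV. Lower bound on the front speed

Assume Eq. (9), with $\theta<1/2$ given by Eq. (10) or (13). By Eq. (7), a point that was ignited a time $t$ ago has $\psi\ge\Phi(t)$, where

$$\dot\Phi=(1-\Phi)\Gamma_T(\Phi),\qquad\Phi(0)=\psi_s .\tag{15}$$

Define $u_-$ by

$$\int_0^\infty K(y)\,\Phi(y/u_-)\,dy=\theta .\tag{16}$$

The left side decreases from $1/2$ to $\psi_s/2$ as $u_-$ grows, so the root exists and is unique. Threshold conditions of this type are familiar from fronts in neural networks [12]. There the threshold is part of the model, whereas here it follows from Sec. III.

The ignited region advances at least at the speed $u_-$. To see this, take $u<u_-$ and $X(t)=-d+ut$. Let $t_*$ be the supremum of the times up to which all points behind $X(t)$ are ignited, and suppose it is finite. At $t_*$, a point at distance $y$ behind $X$ was either burned initially or has been ignited for a time at least $y/u$. Hence

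$$F(X,t_*)\ge\int_0^\infty K(y)\,\Phi(y/u)\,dy>\theta .$$

By continuity of $F$ and Eq. (9), a whole neighborhood of $X(t_*)$ is already ignited. This contradicts the definition of $t_*$. Letting $u\to u_-$, one obtains

$$\psi(z,t)\ge\Phi\!\left(t-\frac{z+d}{u_-}\right)\qquad\text{for } z<u_-t-d .\tag{17}$$

An elementary bound on $u_-$ follows. Integration by parts turns the left side of Eq. (16) into $\int Q(u_-t)\,d\Phi(t)$, where $d\Phi$ is a probability distribution with weight $\psi_s$ at $t=0$. Its mean is

$$\tau=\int_0^\infty(1-\Phi)\,dt=\int_{\psi_s}^1\frac{d\psi}{\Gamma_T(\psi)} .\tag{18}$$

Convexity of $Q$ gives $\theta\ge Q(u_-\tau)$. Inverting Eq. (5),

$$\boxed{\,v\ \ge\ \frac R\tau\,\frac{1-2\theta}{2\sqrt{\theta(1-\theta)}}\,}\tag{19}$$

Neither $\tau$ nor $\theta$ depends on $R$. Thus at every bias for which Sec. III provides $\theta<1/2$, the front is supersonic above an explicit radius. For strong tunneling and a sufficiently narrow line, this includes any given bias inside the window.

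## V. Upper bounds on the front speed

Since $\Gamma>0$, the crystal eventually burns even without a front. An upper bound can hold only while the bulk is cold. Choose a detuning $b$, not necessarily that of Sec. III, and constants $\mathcal E_c$, $\Gamma_c$, $t_c$ such that

$$\Gamma\le\Gamma_c\ \text{ for } h\le-b,\ \mathcal E\le\mathcal E_c;\qquad \Gamma_ct_c<\mathcal E_c .\tag{20}$$

In this section $v\le Ru$ means that $\psi\le\Gamma_ct$ ahead of the plane $z=ut+{\rm const}$, for all $t\le t_c$.

### A. Left half of the window

In the 1d model, let $G_b$ be the maximum of $(1-\psi)\Gamma$ over $h\le-b$ and all $\psi$. For a narrow line it is essentially the maximal thermal burning rate. Let $P(x)$ equal 1 for $x<0$, $1-x/\lambda$ for $0<x<\lambda$, and 0 for $x>\lambda$. Then

$$\frac d{dx}(K*P)=-\frac1\lambda\int_{x-\lambda}^xK\,dy\ \ge\ -\frac1\lambda\,\frac{\lambda/2}{\sqrt{1+\lambda^2/4}} .$$

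If $\lambda\le2q/\sqrt{1-q^2}$, the function $K*P-qP$ is therefore nondecreasing on $0<x<\lambda$. It decreases for $x>\lambda$. Its maximum over $x\ge0$ is

$$\theta'=\frac1\lambda\int_0^\lambda Q\,dy=\frac{1+\lambda-\sqrt{1+\lambda^2}}{2\lambda},\qquad\text{so that}\quad \lambda=\frac{1-2\theta'}{2\theta'(1-\theta')}.$$

The restriction on $\lambda$ is satisfied for $0.24\le\theta'<1/2$.

Take such a $\theta'$ with $\theta'<\varepsilon-b-p\Gamma_ct_c$, and compare $\psi$ with

$$\hat\psi=\Gamma_ct+P(z-\lambda G_bt).$$

Initially $\psi\le\hat\psi$. Suppose this holds up to some time. The rates are bounded, so for a short time afterwards $\psi$ can exceed $\hat\psi$ only by a uniformly small amount. Behind the ramp it cannot do so at all, since $\hat\psi\ge1$.

Any other point with $\psi\ge\hat\psi$ has $h\le p\Gamma_ct+\theta'-\varepsilon$ up to that small amount, and hence $h<-b$. On the ramp this implies $\partial_t\psi\le G_b\le\partial_t\hat\psi$. Ahead of the ramp it implies $\partial_t\psi\le\Gamma_c=\partial_t\hat\psi$. Thus $\psi$ cannot overtake $\hat\psi$, and

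$$\boxed{\,v\ \le\ RG_b\,\frac{1-2\theta'}{2\theta'(1-\theta')}\,}\tag{21}$$

The height of the tunneling peak does not appear in this bound.

### B. Whole window, three dimensions, and heat conduction

Now allow any cross section and any $\kappa\ge0$. At distance $y$ along the axis, the positive part of $\phi$ decreases with the transverse distance $\rho$ and vanishes for $\rho>\sqrt2\,y$. Its integral over a cross section of area $\pi$ is therefore largest for a centered disk. The integral of $\phi$ over a disk of radius $\rho$ is $\rho^2/[2(y^2+\rho^2)^{3/2}]$. The largest possible value is thus

$$K_3(y)=\begin{cases}1/(3\sqrt3\,y),&y<1/\sqrt2,\\ K(y),&y\ge1/\sqrt2 .\end{cases}\tag{22}$$

Define

$$\Theta(s)=\int_0^\infty K(y)(1-e^{-sy})\,dy,\qquad s=\Gamma_+/u,\tag{23}$$

and define $\Theta_3$ in the same way with $K_3$. Take any speed satisfying

$$\Theta_3(s)+\Lambda\Gamma_ct_c<\varepsilon-b,\qquad \Gamma_ct_c+\frac{\kappa\Gamma_+}{v^2}<\mathcal E_c .\tag{24}$$

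In 1d, $\Theta$ replaces $\Theta_3$. Let $X(t)=d'+ut$, with $d'\ge\max(1,1/s)$ so large that the first inequality survives the addition of $Q(d')$.

Suppose that up to time $t$ all points ahead of $X$ have had $h\le-b$ and $\mathcal E\le\mathcal E_c$. Then $\psi\le\Gamma_ct$ ahead of $X$, and $\psi\le\Gamma_ct+1-e^{-s(X-z)}$ for $0<z<X$. The part $\min(\psi,\Gamma_ct)$ creates a field of at most $\Lambda\Gamma_ct$. The rest lies behind $X$ and is estimated with Eq. (22). Ahead of $X$ this gives

$$h\le-\varepsilon+\Lambda\Gamma_ct+\Theta_3(s)+Q(d')<-b ,$$

where $Q(d')$ accounts for the region $z<0$.

The heat source is at most $\Gamma_c$ ahead of $X$ and at most $\Gamma_c+\Gamma_+$ behind it. With this source, the heat equation has the solution

$$\hat{\mathcal E}=\Gamma_ct+\frac{\kappa\Gamma_+}{v^2}\times\begin{cases}e^{-\xi},&\xi>0,\\1-\xi,&\xi<0,\end{cases}\qquad \xi=\frac{vR(z-X)}\kappa ,$$

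understood as a limit for $\kappa=0$. It lies above the initial energy because $sd'\ge1$. By the maximum principle, $\mathcal E\le\hat{\mathcal E}<\mathcal E_c$ ahead of $X$.

Both assumed inequalities have been recovered with a uniform margin. Since the rates are bounded, they persist up to $t_c$. Every speed satisfying Eq. (24) is therefore an upper bound.

Finally, $\Theta_3(s)\le s\int_0^\infty yK_3\,dy=s[1/(3\sqrt6)+1/\sqrt6]=(2/3)^{3/2}s$. For positive denominators, the front cannot outrun any speed above

$$\boxed{\,v_{\max}=\max\left\{\frac{(2/3)^{3/2}\,\Gamma_+R}{\varepsilon-b-\Lambda\Gamma_ct_c},\ \sqrt{\frac{\kappa\Gamma_+}{\mathcal E_c-\Gamma_ct_c}}\right\}}\tag{25}$$

In 1d the coefficient $(2/3)^{3/2}=0.544$ is replaced by $1/2$. Allowing arbitrary turbulence and any cross section thus raises it by only 9%.

In 1d one also has $\Theta<1/2$. For $\varepsilon>1/2+b+\Gamma_ct_c$, only the thermal condition in Eq. (24) remains, and it is independent of $R$. Together with Eq. (19), this confirms the left end of the window found in Ref. [7].

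## VI. Front speed at prompt ignition and at strong tunneling

### A. Prompt ignition

In the 1d model, consider the limit in which a small amount of tunneling starts burning at the full rate while the bulk remains metastable:

$$b,\ \psi_s,\ \Gamma_ct_c\to0,\qquad \Gamma_+\to\Gamma_f,\qquad \Gamma_f\tau\to1,\qquad \Gamma_ft_c\to\infty .\tag{26}$$

These requirements are compatible. In Eq. (8), take $\Gamma_{\rm res}=w\Gamma_f$, $W_f=w^{1/2}$, $b=w^{1/8}$ and $\mathcal E_c=w^{5/2}$, and let $w\to0$. Equation (10) allows $\psi_s\simeq\pi w^2$. Above this level $\Gamma_T/\Gamma_f$ is bounded away from zero and tends to 1, so $\Gamma_f\tau\to1$. Also $\Gamma_c\simeq w^{11/4}\Gamma_f$, which allows $\Gamma_ft_c\sim w^{-1/4}$.

One always has $1-\Phi\ge(1-\psi_s)e^{-\Gamma_+t}$. In the limit (26) the time integrals of the two sides coincide, so $\Phi\to1-e^{-\Gamma_ft}$. The lower bound (16) and the upper bound (24) then merge into $\Theta(\Gamma_fR/v)=\varepsilon$.

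Integration by parts gives $\Theta=s\int_0^\infty e^{-sy}Q\,dy$. This is evaluated by another integration by parts and the identity [13]

$$\int_0^\infty e^{-sy}\sqrt{1+y^2}\,dy=\frac\pi{2s}[\mathbf H_1(s)-Y_1(s)],$$

where $\mathbf H_1$ and $Y_1$ are Struve and Bessel functions. The speed in the whole window is

$$\boxed{\,v=\frac{\Gamma_fR}s,\qquad \frac{1+s}2-\frac{\pi s}4\,[\mathbf H_1(s)-Y_1(s)]=\varepsilon\,}\tag{27}$$

One has $\Theta\simeq(1-1/s)/2$ at large $s$ and $\Theta\simeq s/2$ at small $s$. Near the left and right ends of the window, respectively,

$$v\simeq\Gamma_fR\,\frac{B_z-B_k+B_z^{(k_D)}}{\Delta B},\qquad v\simeq\Gamma_fR\,\frac{\Delta B}{B_k+B_z^{(D)}-B_z}.\tag{28}$$

In this limit the divergence suggested in Ref. [7] is a simple pole with a known coefficient. The laminar cold front has a pole at the same field [5], but its speed is set by $\Gamma_{\rm res}$ and its burned fraction vanishes there. In Eq. (28) burning is complete and the speed is set by $\Gamma_f$.

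### B. Strong tunneling

The bounds are also useful far from the limit (26). Take Eq. (8) with $W_f=2$, $\Gamma_{\rm res}=10\Gamma_f$ and $w=10^{-5}$, a half-width of 2.5 μT. These values are illustrative and are not fitted to the rate tabulated in Ref. [7].

For the lower bound choose $l=0.4$, $b=0.004$ and $\psi_s=0.05$. At $\varepsilon=0.2$, Eq. (11) reads $0.0337>0.0331$ and Eq. (12) reads $5.38\,\Gamma_f<5.52\,\Gamma_f$. Both improve with increasing $\varepsilon$.

The convex function $\Gamma_f/\Gamma_T$ takes the values 9.30, 4.74, 2.69, 1.67, 1.21, 1 at $\psi=0.05$, 0.1, 0.2, 0.4, 0.7, 1. The trapezoidal rule overestimates its integral and gives $\Gamma_f\tau<1.93$. At $\varepsilon=0.2$, or $B_z\simeq B_k+2$ mT, Eq. (19) yields

$$v\ge0.33\,\Gamma_fR .$$

For the radius $R=0.564$ mm considered in Ref. [7], this exceeds the sound speed of 2 km/s if $\Gamma_f>1.1\times10^7$ s⁻¹.

For the upper bound choose $b=0.02$ and $\mathcal E_c=2.5\times10^{-4}$. Then $\Gamma_c<3.5\times10^{-6}\,\Gamma_f$, which allows $t_c=70/\Gamma_f$, and $G_b<0.36\,\Gamma_f$. At $\varepsilon=0.3$, or $B_z\simeq B_k-23$ mT, one can take $\theta'=0.279$. Equations (19) and (21) give

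$$0.18\,\Gamma_fR\le v\le0.40\,\Gamma_fR .\tag{29}$$

Both numbers remain valid for any larger $\Gamma_{\rm res}$ at fixed $\Gamma_{\rm res}w^2$. At this bias, tunneling sets the distance over which burning is ignited, while thermal activation sets the time scale.

## VII. Front speed in long crystals

The motion at large distances can be found exactly in both 1d and 3d, for any bias and any rate satisfying the assumptions stated above Eq. (7). The initial state in $-d<z<0$ is arbitrary.

Write $a(h,\psi)=(1-\psi)\Gamma(h,\psi)$, extended smoothly outside $0\le\psi\le1$. Infinitely far ahead, the crystal relaxes uniformly:

$$\dot{\bar\psi}=a(p\bar\psi-\varepsilon,\bar\psi),\qquad\bar\psi(0)=0 .$$

Consider the trial function $\chi=1$ for $z<0$ and $\chi=\bar\psi(t)+\beta(t)g(z)$ for $z>0$. Here $g=1/(1+z^2)$ for $z>0$ and $g=0$ otherwise. At large $z$, uniformly over the cross section,

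$$\hat L\chi=p\bar\psi+\frac{1-\bar\psi}{4z^2}+p\beta g+O(z^{-3}).\tag{30}$$

The second term is the field of the region $z<0$, since the cross-section integral of $\phi$ is $1/(2y^3)+O(y^{-5})$.

To check the remainder, split the integral in $\hat Lg-pg$ at $|z'-z|=z/2$. In the near part, $g(z')-g(z)=O(|z'-z|\,z^{-3})$, and $|\phi|\,|z'-z|$ is integrable over the crystal. In the far part, the kernel is $O(z^{-3})$ and $g(z')$ is integrable, while the term with $g(z)$ contributes $O(z^{-4})$.

Choose $\beta(0)=0$ and

$$\dot\beta=(p\,\partial_ha+\partial_\psi a)\beta+\tfrac14(1-\bar\psi)\,\partial_ha ,\tag{31}$$

with the derivatives taken on the uniform solution. Then $\chi$ satisfies the rate equation exactly for $z<0$, and up to $O((1+z)^{-3})$ for $z>0$.

The operator $\hat L$ is bounded in the norm $\|f\|=\sup(1+|z|)^3|f|$, because the convolution of $(1+|z|)^{-3}$ with itself is $O((1+|z|)^{-3})$. The initial difference $\psi-\chi$ has finite norm, and $a$ is Lipschitz. By Gronwall's inequality, $\|\psi-\chi\|$ stays bounded on every finite time interval, however irregular the core of the front becomes.

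Since $\dot{\bar\psi}$ solves the homogeneous part of Eq. (31), one has $\beta=C\dot{\bar\psi}$ with $\dot C=(1-\bar\psi)\,\partial_h\ln\Gamma/4$. Hence

$$\psi(\mathbf r,t)=\bar\psi(t+C/z^2)+O(z^{-3}).$$

A given level $0<\psi<1$ therefore arrives at $\mathbf r$ at the time

$$\boxed{\,t=\int_0^\psi\frac{d\psi'}{(1-\psi')\Gamma}-\frac{C}{z^2}+O(z^{-3}),\qquad C=\frac14\int_0^\psi\frac{\partial_h\Gamma}{\Gamma^2}\,d\psi'\,}\tag{32}$$

where $\Gamma$ and $\partial_h\Gamma$ are evaluated at $(p\psi'-\varepsilon,\psi')$.

If $\partial_h\Gamma>0$ below the resonance, then $C>0$ for all levels $\psi\le\varepsilon/p$. For $B_z\le B_k$ this includes the midpoint $\psi=1/2$. The speed of these levels, measured over a distance $1\ll\Delta z\ll z$, is

$$v\simeq\frac{Rz^3}{2C}.\tag{33}$$

It exceeds the speed of sound at large enough $z$, whatever the radius. For a pure Lorentzian and the resonant level $\psi=\varepsilon/p<1$, one finds $C=\varepsilon^2/(4pw^2\Gamma_{\rm res})$.

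This regime is a spontaneous wave in the sense of Zeldovich [14]: each region burns on its own clock, which the dipolar field has slightly advanced. Acceleration caused by slowly decaying kernels is also known in population dynamics [15]. There is no conflict with Eq. (25), since levels above $\Gamma_ct_c$ reach large distances only after $t_c$.

## VIII. Discussion

The supersonic fronts found numerically in Ref. [7] follow analytically from the 1d equations without heat conduction. Equation (19) gives an explicit minimal speed, and for strong tunneling it holds even for a vanishing resonance width. Equation (21) bounds the speed from above in the left half of the window, within a factor of about two in the example given. In the limit of prompt ignition, Eq. (27) gives the whole curve $v(B_z)$. None of these results requires a stable laminar front.

Equations (25) and (32) hold in 3d, and they distinguish two causes of a large measured speed. While the bulk is cold, the speed limit grows as the inverse distance to the right end of the window. Once the bulk relaxes, the arrival time saturates with distance, and a speed defined by arrival at the far end grows with the crystal length. Comparing crystals of different lengths would separate these two effects.

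The results have limitations. Equation (27) describes an idealized low-barrier limit. The remainder in Eq. (32) depends on $\Gamma$, and for a narrow line the asymptotic regime may require very long crystals. A pronounced excited-state peak at $\psi\le\psi_s$ would violate the monotonicity assumed in Sec. III B, leaving only Eq. (10). Crystal ends and elastic waves have been neglected.

Three problems remain open. The lower bound has not been proved for $\kappa>0$. It has not been proved in 3d either, where computed fronts are slower than in 1d [8], so Eq. (19) should not be taken as a prediction for real crystals. Finally, for $\Gamma_{\rm res}\gg\Gamma_f$ in the right half of the window, the bounds do not decide whether the speed is set by the thermal rate or by the tunneling rate.

## References

1. Y. Suzuki *et al.*, Phys. Rev. Lett. **95**, 147201 (2005).
2. A. Hernández-Mínguez *et al.*, Phys. Rev. Lett. **95**, 217205 (2005).
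3. D. A. Garanin and E. M. Chudnovsky, Phys. Rev. B **76**, 054410 (2007).
4. D. A. Garanin and E. M. Chudnovsky, Phys. Rev. Lett. **102**, 097206 (2009).
5. D. A. Garanin, Phys. Rev. B **80**, 014406 (2009).
6. D. A. Garanin and R. Jaafar, Phys. Rev. B **81**, 180401 (2010).
7. D. A. Garanin and S. Shoyeb, Phys. Rev. B **85**, 094403 (2012); arXiv:1112.5171.
8. D. A. Garanin, *Turbulent fronts of quantum detonation in molecular magnets*, arXiv:1305.1405.
9. D. A. Garanin, *Theory of deflagration and fronts of tunneling in molecular magnets*, arXiv:1211.4192.
10. M. Modestov, V. Bychkov, and M. Marklund, Phys. Rev. B **83**, 214417 (2011).
11. O. Jukimenko, C. M. Dion, M. Marklund, and V. Bychkov, arXiv:1410.7620; O. Jukimenko *et al.*, arXiv:1512.04796.
12. G. B. Ermentrout and J. B. McLeod, Proc. R. Soc. Edinburgh A **123**, 461 (1993); D. J. Pinto and G. B. Ermentrout, SIAM J. Appl. Math. **62**, 206 (2001).
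13. *NIST Digital Library of Mathematical Functions*, Eq. 11.5.2.
14. Ya. B. Zeldovich, Combust. Flame **39**, 211 (1980).
15. J. Garnier, SIAM J. Math. Anal. **43**, 1955 (2011).
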